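\documentclass[11pt,a4paper]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[hidelinks]{hyperref}

\newcommand{\A}{\mathcal{A}}
\newcommand{\B}{\mathcal{B}}
\DeclareMathOperator{\val}{val}
\renewcommand{\geq}{\geqslant}
\renewcommand{\leq}{\leqslant}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{question}{Question}

\title{A Simple Construction of Fault-Tolerant Flow Families\\ for Directed Graphs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
\noindent
Ahi, Choudhary, Pande, Pushpraj and Saggi (ITCS'26) proved that an unweighted directed graph $G$ with $(s,t)$-max-flow value $\lambda$ has $2\lambda+1$ flows such that, whichever edge $e$ fails, one of them is a max-flow of $G-e$. They build a flow of value $\lambda(\lambda+1)$ and decompose it by solving a sequence of circulation problems with lower bounds. We give a shorter and more elementary proof that uses neither step.

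\medskip\noindent
{\em 1. Fault-Tolerant Flow Family:}
We start from the zero flow and, $\lambda$ times, replace one flow by two. Each replacement uses one augmenting path and a parity argument. This proves the theorem with the exact bound $2\lambda+1$, and computes the family in $O(\lambda m)$ time on graphs with $m$ edges.

\medskip\noindent
{\em 2. Max-Flow Sensitivity Oracle:}
On graphs with $n$ vertices, the resulting flows differ from a fixed max-flow in at most $3\lambda n$ places in total. The $O(\lambda n)$-space max-flow oracle of Ahi et al.\ then follows without their pruning of the input graph.
\end{abstract}

\section{Introduction}

When a link of a network fails, the flow it carried has to be rerouted or given up. One way to prepare for this is to compute a few flows in advance, and to switch to a suitable one when the failure occurs. Keeping a separate flow for each edge certainly works, but the number of flows then grows with the size of the network. Ahi, Choudhary, Pande, Pushpraj and Saggi~\cite{ACPPS26} showed that it need only depend on the flow value.

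\begin{theorem}[{\cite[Theorem 1.1]{ACPPS26}}]
\label{thm:main}
Let $G=(V,E)$ be an unweighted directed multigraph whose $(s,t)$-max-flow has value $\lambda$. Then $G$ has a family $\B$ of $2\lambda+1$ $(s,t)$-flows such that, for every $e\in E$, some member of $\B$ is an $(s,t)$-max-flow of $G-e$.
\end{theorem}

The bound is the best possible, and the theorem underlies their max-flow and min-cut sensitivity oracles for two edge failures. To our knowledge, theirs is the only proof in the literature. Its main step decomposes a flow of value $\lambda(\lambda+1)$ into $\lambda+1$ max-flows of $G$, by means of Hoffman's criterion for circulations with lower bounds~\cite{Hoffman60}. This suggests the following question.

\begin{question}
Can a fault-tolerant flow family be built as simply as a single max-flow, by $O(\lambda)$ searches for an augmenting path?
\end{question}

\subsection{Our Contributions}

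\paragraph{Fault-Tolerant Flow Family}
We show that it can. Call $\lambda$ minus the value of a flow its {\em deficit}. Our one lemma replaces a flow of deficit $d>0$ by two flows whose deficits add up to $d-1$. If the old flow leaves an edge unused, then so does one of the new flows, unless that edge lies in a min-cut. Starting from the zero flow, $\lambda$ such replacements produce $\lambda+1$ max-flows, and Theorem~\ref{thm:main} follows at once. The only theorem on flows that we use is that of Ford and Fulkerson. Table~\ref{table:comparison} compares the two constructions.

\begin{table}[!ht]
\centering
\small
\renewcommand{\arraystretch}{1.3}
\begin{tabular}{|c|c|c|c|}
\hline
\textbf{Capacities used} & \textbf{Work in one round} & \textbf{Total time} & \textbf{Reference}\\
\hline
$\lambda$ and $\lambda+1$ & circulation with lower bounds & polynomial & Ahi et al.~\cite{ACPPS26}\\
$1$ and $2$ & augmenting path, Euler partition & $O(\lambda m)$ & Section~\ref{sec:family}\\
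\hline
\end{tabular}
\caption{Constructions of a fault-tolerant family of $2\lambda+1$ flows.}
\label{table:comparison}
\end{table}

\paragraph{Max-Flow Sensitivity Oracle}
To store their family compactly, Ahi et al.\ first prune the graph until every edge lies in a minimal cut of size $\lambda$ or $\lambda+1$, and then bound the number of edges that a flow can leave unused. Our family is compact without pruning. Together with their query procedure, this gives another proof of their max-flow oracle.

\begin{theorem}[{\cite[Theorem 1.2]{ACPPS26}}]
\label{thm:oracle}
Let $G$ be as above, with $n$ vertices. There are a max-flow $f$ and a data structure of size $O(\lambda n)$ which, given a set $F$ of at most two edges, lists in $O(n)$ time the edges on which some max-flow $f'$ of $G-F$ differs from $f$. If $|F|=1$, it also returns $f'(x)$ for any edge $x$ in $O(1)$ time.
\end{theorem}

\subsection{Other Related Works}

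Halving a graph along an Euler partition is a classical idea that goes back to Petersen~\cite{Petersen1891}. Gabow~\cite{Gabow76} used it to edge-colour bipartite graphs, and Cohen~\cite{Cohen95} used it to round flows, which is the form we need. From \cite{ACPPS26} we take the idea of giving extra capacity to the edges of min-cuts and then checking minimum and non-minimum cuts separately. We also take their final step from $\lambda+1$ flows to $2\lambda+1$. What is new here is the splitting lemma (Lemma~\ref{lem:split}) and the count of deficits that goes with it.

For flow value two, related decompositions that survive an edge failure appear in network coding; see Babarczi et al.~\cite{BTRM14}. Among more recent sensitivity oracles, Choudhary, Kumar and Saggi~\cite{CKS26} handle any number of edge updates by algebraic methods, and Bhanja, Parter and Petruschka~\cite{BPP26} treat single-source min-cuts in undirected graphs. We do not revisit the min-cut oracles or the lower bounds of \cite{ACPPS26}.

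\subsection{Organization of the Paper}

Section~\ref{sec:prelim} fixes notation, and Section~\ref{sec:overview} explains the idea. The whole proof of Theorem~\ref{thm:main} is in Section~\ref{sec:family}. Section~\ref{sec:oracle} derives Theorem~\ref{thm:oracle}, and Section~\ref{sec:open} poses a question.

\section{Preliminaries}
\label{sec:prelim}

Throughout, $G=(V,E)$ is a directed multigraph with $n$ vertices, $m$ edges, and distinct vertices $s$ and $t$. A {\em flow} is a function $h:E\to\mathbb{Z}_{\geq 0}$ whose net outflow is zero at every vertex other than $s$ and $t$. Its {\em value} $\val(h)$ is its net outflow at $s$. It {\em avoids} an edge $e$ if $h(e)=0$.

As $G$ is unweighted, the flows {\em of $G$} are the $0/1$-flows, that is, those taking only the values $0$ and $1$. Their largest value is $\lambda$, and a {\em max-flow} is a $0/1$-flow of that value. A family of flows may have repeated members.

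A {\em cut} $C$ is the set of edges leaving some $X\subseteq V$ with $s\in X$ and $t\notin X$. A {\em min-cut} is a cut with the fewest edges. For any function $h$ on $E$, write $h(C)=\sum_{e\in C}h(e)$. If $h$ is a flow, then its net outflow from $X$ is $\val(h)$, and so $h(C)\geq\val(h)$.

\begin{definition}
An edge is {\em critical} if it belongs to a min-cut, and {\em non-critical} otherwise. The {\em deficit} of a $0/1$-flow $g$ is the non-negative integer $\lambda-\val(g)$.
\end{definition}

We use the max-flow min-cut theorem in the following standard form.

\begin{theorem}[Ford and Fulkerson~\cite{FF62}]
\label{thm:FF}
\leavevmode
\begin{enumerate}
\item[(a)] A min-cut has $\lambda$ edges, and $G$ has $\lambda$ edge-disjoint simple $(s,t)$-paths.
\item[(b)] Let $c:E\to\mathbb{Z}_{\geq0}$, and let $h\leq c$ be a flow with $\val(h)<c(C)$ for every cut $C$. Then pushing one unit along a simple augmenting path turns $h$ into a flow $h'\leq c$ of value $\val(h)+1$.
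\end{enumerate}
\end{theorem}

We fix paths $P_1,\ldots,P_\lambda$ as in (a), view each as a $0/1$-flow, and let $f=P_1+\cdots+P_\lambda$. The {\em residual graph} $G_g$ of a $0/1$-flow $g$ is obtained from $G$ by reversing the edges that $g$ uses. In time and space bounds we assume that $\lambda\geq1$ and that no vertex is isolated.

\section{Technical Overview}
\label{sec:overview}

The task is to find $\lambda+1$ max-flows such that every non-critical edge is avoided by one of them. For $\lambda=1$ there is a familiar solution: double the critical edges, and take two edge-disjoint $(s,t)$-paths. The two proofs extend this solution in different ways.

\medskip\noindent
{\bf Existing Approach.}
Ahi et al.\ first find the sum of all the desired flows. It is a flow of value $\lambda(\lambda+1)$, under capacity $\lambda+1$ on critical edges and $\lambda$ on the rest. They then remove one max-flow at a time. When $i$ flows remain to be found, the next one must use every edge that still carries $i$ units. This is where lower bounds and Hoffman's criterion come in. One could instead round a fractional flow, or quote the integer decomposition theorem of Baum and Trotter~\cite{BT78}, but a decomposition into $\lambda+1$ parts is still needed. Repeated halving supplies it only when $\lambda+1$ is a power of two.

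\medskip\noindent
{\bf Our Idea.}
We never look for the sum, and instead repeat the argument for $\lambda=1$. Given a flow $g$ that is not maximum, we double the critical edges {\em and the edges of $g$}. This leaves room for $g$, a max-flow, and one more unit. As no edge carries more than two units, parity splits the result into two flows of $G$. We have no control over how the value is shared between them, and we need none: in every case the family gains one member and its total deficit drops by one.

\section{A Family of Fault-Tolerant Flows}
\label{sec:family}

We begin with the non-critical edges.

\begin{theorem}
\label{thm:A}
There is a family $\A$ of $\lambda+1$ max-flows such that every non-critical edge is avoided by some member of $\A$.
\end{theorem}

\begin{lemma}[Splitting]
\label{lem:split}
Let $g$ be a $0/1$-flow of deficit $d>0$. There are $0/1$-flows $g'$ and $g''$, with deficits adding up to $d-1$, such that every non-critical edge avoided by $g$ is avoided by $g'$ or by $g''$.
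\end{lemma}

\begin{proof}
Define capacities
\[
c(e)=\begin{cases}
2 & \text{if $e$ is critical or $g(e)=1$,}\\
1 & \text{otherwise.}
\end{cases}
\]
Then $f+g\leq c$. Every cut $C$ satisfies $c(C)>\lambda+\val(g)$: a min-cut has $c(C)=2\lambda$, and any other cut has $c(C)\geq |C|+g(C)\geq\lambda+1+\val(g)$. By Theorem~\ref{thm:FF}(b), we can augment $f+g$ to a flow $h\leq c$ of value $\lambda+\val(g)+1=2\lambda-(d-1)$.

We now halve $h$. Take the edges with $h(e)=1$, ignore their directions, and identify $s$ with $t$. Since $h$ is conserved at every vertex, including the merged one, all degrees in this graph are even. Partition its edges into cycles, and traverse each cycle in one direction. Put $\sigma(e)=1$ if $e$ is traversed forwards, $\sigma(e)=-1$ if it is traversed backwards, and $\sigma(e)=0$ if $h(e)\neq1$. A cycle leaves each vertex as often as it enters it, so $\sigma$ has zero net outflow at every vertex other than $s$ and $t$. Hence
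\[
g'=\frac{h+\sigma}{2}\qquad\text{and}\qquad g''=\frac{h-\sigma}{2}
\]
are $0/1$-flows with sum $h$. Their deficits add up to $2\lambda-\val(h)=d-1$. If $e$ is non-critical and $g(e)=0$, then $g'(e)+g''(e)\leq c(e)=1$, so one of them avoids $e$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:A}]
Start with the family whose only member is the zero flow, which has deficit $\lambda$ and avoids every edge. While some member has positive deficit, replace it by the two flows of Lemma~\ref{lem:split}. Every non-critical edge remains avoided by some member. Each round adds one member and lowers the total deficit by one. The process therefore stops after exactly $\lambda$ rounds, with $\lambda+1$ flows of deficit zero.
\end{proof}

\paragraph{Construction of family $\B$}
The critical edges are handled as in \cite{ACPPS26}.

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Let $\B$ consist of $\A$ and the $\lambda$ flows $f-P_i$. If $e$ is non-critical, a member of $\A$ that avoids $e$ is a max-flow of $G-e$. If $e$ is critical, then $G-e$ has a cut with $\lambda-1$ edges. So $e$ lies on some $P_i$, and $f-P_i$, which has value $\lambda-1$, is a max-flow of $G-e$.
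\end{proof}

\paragraph{Running time}
The paths $P_i$ are found in $O(\lambda m)$ time. An edge is critical exactly when $f$ uses it and its endpoints lie in different strongly connected components of $G_f$~\cite{PQ80}, so all critical edges are found in $O(m)$ further time. Each of the $\lambda$ rounds consists of one graph search and one partition into cycles, both taking $O(m)$ time. The total is $O(\lambda m)$.

\section{Maximum-Flow Sensitivity Oracle}
\label{sec:oracle}

We now apply the construction to prove Theorem~\ref{thm:oracle}. For a $0/1$-flow $g$, let $\Delta(g)$ be the set of edges on which $g$ and $f$ differ. To {\em toggle} an edge is to change its flow from $0$ to $1$ or from $1$ to $0$.

\begin{lemma}
\label{lem:total}
We have $\sum_{g\in\A}|\Delta(g)|\leq2\lambda n$ and $\sum_{g\in\B}|\Delta(g)|\leq3\lambda n$.
\end{lemma}

\begin{proof}
Let $q_r\in\{0,\pm1\}^E$ be the signed incidence vector of the augmenting path in round $r$. That round increases the sum of the family by $f+q_r$. Therefore
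\[
\sum_{g\in\A}(g-f)=q_1+\cdots+q_\lambda-f=\sum_{r=1}^{\lambda}(q_r-P_r).
\]
There is no cancellation on the left, since on an edge $e$ all terms are non-positive if $f(e)=1$ and non-negative if $f(e)=0$. So the $\ell_1$-norm of the left side is $\sum_{g\in\A}|\Delta(g)|$. The right side involves $2\lambda$ simple paths, so its norm is at most $2\lambda n$. Each flow $f-P_i$ contributes at most $n$ more.
\end{proof}

\begin{lemma}
\label{lem:each}
There is a family $\B'$ of $O(\lambda)$ flows of $G$, each with $|\Delta(g)|\leq2n$, that contains $f$ and contains a max-flow of $G-e$ for every edge $e$.
\end{lemma}

\begin{proof}
For $g\in\A$, the difference $g-f$ is conserved at every vertex. Hence $\Delta(g)$ splits into simple directed cycles of $G_f$. Collect these cycles into batches, closing a batch as soon as it has at least $n$ edges. Every batch has at most $2n$ edges, and for each $g$ at most one batch has fewer than $n$. By Lemma~\ref{lem:total}, there are at most $3\lambda+1$ batches in all.

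Toggling the edges of one batch in $f$ gives a max-flow. Let $\B'$ consist of these flows, $f$, and the flows $f-P_i$. A non-critical edge used by $f$ lies in $\Delta(g)$ for some $g\in\A$, so it lies in a batch, whose flow avoids it. Every other edge is served by $f$ or by some $f-P_i$.
\end{proof}

\subsection{Single Edge Failure}

For each edge $e$, choose a max-flow $g_e\in\B'$ of $G-e$, taking $g_e=f$ if $f(e)=0$. We store a dictionary of the at most $\lambda n$ edges used by $f$, each with a pointer to $g_e$, and a dictionary of $\Delta(g)$ for each $g\in\B'$. With perfect hashing~\cite{FKS84}, this takes $O(\lambda n)$ space and a lookup takes $O(1)$ time. When $e$ fails, we list $\Delta(g_e)$ in $O(n)$ time. We obtain $g_e(x)$ in $O(1)$ time by looking up $f(x)$ and testing whether $x\in\Delta(g_e)$.

\subsection{Dual Edge Failures}

For a second failure we follow the query procedure of \cite{ACPPS26}, which relies on the following result.

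\begin{theorem}[Georgiadis, Italiano and Parotsidis~\cite{GIP20}]
Every $n$-vertex directed graph $H$ has a spanning subgraph $H_0$ with $O(n)$ edges such that, for every edge $e$, the graphs $H-e$ and $H_0-e$ have the same strongly connected components.
\end{theorem}

For each $g\in\B'$ we store such a subgraph of $G_g$, and one of $G_g+(s,t)$, where $(s,t)$ is a new edge. This takes $O(\lambda n)$ space.

Let $F=\{e,e'\}$ with $e'=(u,v)$, and let $g=g_e$. If $g(e')=0$, then $g$ is a max-flow of $G-F$. Otherwise let $R=G_g-e$. This is the residual graph of $g$ in $G-e$, and it contains the reversal $(v,u)$ of $e'$. There are two cases.

\begin{enumerate}
\item {\em $R$ has a simple path from $u$ to $v$.} Toggling this path and $e'$ in $g$ gives a flow of $G-F$ of value $\val(g)$, which is therefore maximum.

\item {\em $R$ has no such path.} Then $G-F$ has no flow of value $\val(g)$, since its difference from $g$ would contain a cycle of $R$ through $(v,u)$. Also, $e'$ lies on no cycle of $g$, so it lies on an $(s,t)$-path of $g$. The reversal of that path leads in $R$ from $u$ to $s$ and from $t$ to $v$. Thus $R+(s,t)$ has a simple path from $u$ to $v$, and every such path uses the new edge. Toggling its other edges and $e'$ in $g$ gives a flow of $G-F$ of value $\val(g)-1$, which is maximum.
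\end{enumerate}

Both $R$ and $R+(s,t)$ contain $(v,u)$, so in either graph $u$ reaches $v$ exactly when the two are strongly connected. The searches can therefore be run in the stored subgraphs with $e$ removed, in $O(n)$ time. We output the symmetric difference of $\Delta(g)$ and the set of toggled edges. This proves Theorem~\ref{thm:oracle}.

\section{Open Problems}
\label{sec:open}

By Lemma~\ref{lem:total}, the family $\B$ has a description of size $O(\lambda n)$, yet our construction may scan the whole graph in each of its $\lambda$ rounds. Given a max-flow, can such a description be computed in $O(m+\lambda n)$ time?

\end{document}
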